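# The bordism of a free $E_\infty$-space, by splitting finite sets in two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bisson and Joyal's theorem says that the unoriented bordism of an $E_\infty$-space is a $D$-ring, and that the bordism of a free $E_\infty$-space is a free $D$-ring. We prove freeness by constructing the inverse of the canonical map. The proof rests on the fact that a set with $n\ge2$ elements splits into two nonempty parts in an odd number of ways. It does not use the homology of symmetric groups or of free $E_\infty$-spaces beyond weight two. The classical freeness theorem in mod 2 homology is a corollary.

## 1. Introduction

### The theorem

Write $N_*(-)$ for unoriented bordism, $H_*(-)$ for mod 2 homology, and $C=\mathbb Z/2$. Modules, linear maps and tensor products are over $N_*=N_*(\mathrm{pt})$.

By Quillen [Q1], $N_*$ carries the universal formal group law $F(x,y)=x+_Fy$ satisfying $x+_Fx=0$. So a commutative ring with such a law is the same as a commutative $N_*$-algebra. Put $h_t(x)=x(x+_Ft)$. The Lubin quotient $F_t$ is the unique formal group law with $F_t(h_t(x),h_t(y))=h_t(x+_Fy)$.

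A **$D$-ring** [BJ1] is a commutative $N_*$-algebra $R$ with a ring homomorphism $D_t\colon R\to R[[t]]$, written $D_t(r)=\sum_j d_j(r)t^j$, such that:

- **(D1)** $d_0(r)=r^2$.
- **(D2)** $D_tF=F_t$, that is, $(D_tF)(h_t(x),h_t(y))=h_t(x+_Fy)$.
- **(D3)** $D_tD_s(r)$ is symmetric in $s$ and $t$, where $D_t(s)=h_t(s)$.

These axioms are equations in the operations $d_j$, so every module $V$ generates a free $D$-ring $D\langle V\rangle$.

The free $E_\infty$-space on a space $X$, called $E_\infty(X)$ in [BJ1], is
$$PX=\coprod_{n\ge0}P_nX,\qquad P_nX=E\Sigma_n\times_{\Sigma_n}X^n .$$

Let $\beta_0,\beta_1,\dots$ be the basis of $N_*BC$ dual to the powers of the Euler class $t$ in $N^*BC=N_*[[t]]$. Represent $\beta_j$ by a closed free $C$-manifold $E_j$. For an $E_\infty$-space $Y$, give $N_*Y$ the Pontryagin product and set
$$d_j[M\to Y]=[E_j\times_CM^2\to P_2Y\to Y].$$

**Theorem** ([BJ1, Theorem 2]).

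(a) *For every $E_\infty$-space $Y$, these operations are well defined and make $N_*Y$ a $D$-ring, naturally in $Y$.*

(b) *For every space $X$, the canonical morphism $\Phi\colon D\langle N_*X\rangle\to N_*PX$ is an isomorphism.*

(c) *$\Phi$ preserves the comultiplication.*

*In particular, the bordism ring $N_*P(\mathrm{pt})$ of finite coverings is the free $D$-ring on one generator.*

### Previous work

The operations go back to tom Dieck [tD] and Alliston [Al]; see also Aguilar [Ag]. The theorem is announced without proof in [BJ1] and used in [BJ2].

The shortest route to (b) that I know from the literature is reduction modulo $N_{>0}$. By the graded Nakayama lemma, (b) then follows from the theorem that $H_*PX$ is the free algebra with Dyer–Lashof operations on $H_*X$. That theorem is due to May [CLM, I.4], building on Nakaoka [Na] and Dyer–Lashof [DL]. The one-generator case is developed in the language of $Q$-rings in [BJ3].

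The reduction is short, but the homology theorem contains the difficulty. Its standard proofs first find a small spanning set for the free algebra, using Adem relations, admissible sequences and excess. They then prove independence by a separate calculation, either with spectral sequences of loop spaces [DL, CLM] or with Hopf algebras and Dickson invariants (see [AM, Ch. VI]).

### What is new

The new contribution is the proof of (b). Transfer along the covering whose fibre is the set of splittings of an $n$-element set defines, recursively, a linear map $g\colon N_*PX\to D\langle N_*X\rangle$.

- The number of splittings, $2^{n-1}-1$, is odd. This gives $\Phi g=\mathrm{id}$.
- The number of splittings fixed by an elementary abelian 2-group is therefore also odd. This gives the surjectivity of $g$.

No basis of either side is needed, so both the normal form and the independence calculation disappear. The proof uses no admissible sequences, Dickson's theorem, Hopf algebra structure theory, detection theorem or loop spaces. Its inputs are the general facts in §2 and the homology of $P_2U$, which is computed in Lemma 5.

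Several ingredients are classical. The proof of (a) follows the power operation construction of tom Dieck [tD] and Quillen [Q2]. Odd transfers are the usual way to prove generation. Lemma 1 is the formal group version of the familiar invariance of iterated total squares [Mù, BM]. Double coset computations like the one in §5 are standard in work on transfers for symmetric groups [KP, Ku, Li]. To my knowledge they have not been used before to invert $\Phi$.

## 2. Conventions and standard facts

We use an $E_\infty$-operad whose $0$th space is a point, and identify $P_1X$ with $X$. For $B$ of CW type, a map $B\to P_nX$ is, up to homotopy, an $n$-fold covering $T\to B$ with a map $T\to X$.

So if $Y$ is an $E_\infty$-space, a finite covering $T\to B$ and a map $T\to Y$ determine up to homotopy a map $B\to Y$, the *product over the fibres*. By operad associativity, the product over a composite of coverings can be taken in stages. For $Y=PX$, the product is disjoint union of finite sets mapped to $X$.

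We use three standard facts about bordism. See [CF, §17] for the first two and [Q1, Q2] for the third.

**(F1)** The fundamental class map $N_*Y\to H_*Y$ is onto. Homogeneous lifts of a homogeneous basis of $H_*Y$ form a basis of the module $N_*Y$. Hence $N_*(Y\times Y')=N_*Y\otimes N_*Y'$.

**(F2)** If $p\colon\tilde B\to B$ is a $d$-fold covering of a closed manifold, then $[p]=d\,[\mathrm{id}_B]$ in $N_*B$. Indeed, bordism classes are determined by their Whitney numbers, and
$$\langle w_I(\tilde B)\,p^*v,[\tilde B]\rangle=d\,\langle w_I(B)\,v,[B]\rangle\qquad(v\in H^*B).$$

**(F3)** For a closed manifold $B$, Poincaré duality identifies $N^*B$ with $N_*B$. Products and pull-backs become transverse fibre products. The Euler class of a vector bundle becomes the zero set of a transverse section. Euler classes are multiplicative, and $e(L\otimes L')=e(L)+_Fe(L')$ for line bundles. Finally,
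$$N^*\big((\mathbb{RP}^n)^k\big)=N_*[u_1,\dots,u_k]/(u_1^{n+1},\dots,u_k^{n+1}),$$
where the $u_l$ are the Euler classes of the tautological line bundles, and the Kronecker pairing is perfect.

### Power series

Throughout, $A$ denotes a finite elementary abelian 2-group. For a module $R$, put
$$R_A=\operatorname{Hom}(N_*BA,R).$$
For $A=C^k$, the Kronecker pairing identifies $R_A$ with $R[[u_1,\dots,u_k]]$. Linear maps $R\to R'$ act coefficientwise.

If $R$ is an algebra, so is $R_A$. By (F3), a group homomorphism $\phi$ induces a continuous $R$-algebra map $\phi^*$ that replaces each variable by an $F$-sum of variables.

Any ring homomorphism $D_t\colon R\to R[[t]]$ on an algebra $R$ extends to a continuous ring homomorphism $D\colon R_{C^k}\to R_{C\times C^k}$, given by
$$D\Big(\sum_\mu r_\mu u^\mu\Big)=\sum_{i,\mu}d_i(r_\mu)\,t^i\,h_t(u_1)^{\mu_1}\cdots h_t(u_k)^{\mu_k}.\tag{1}$$

The coefficients of $F$ generate $N_*$, and $F_t$ is defined over $N_*[[t]]$. So (D2) shows that in every $D$-ring
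$$D_t\Big(\sum_a\lambda_ar_a\Big)=\sum_aD_t(\lambda_a)D_t(r_a)\qquad(\lambda_a\in N_*),\tag{2}$$
where $D_t(\lambda_a)\in N_*[[t]]$ does not depend on the $D$-ring.

## 3. Monomials in a $D$-ring

**Lemma 1.** *Let $R$ be a $D$-ring. Then $D\colon R_A\to R_{C\times A}$ is natural in $A$, and in particular independent of a basis of $A$. For $r\in R$, the iterate $D^kr\in R_{C^k}$ is invariant under $GL_k(\mathbb F_2)$.*

*Proof.* By (D2), the equation $Du=h_t(u)$ holds for every $F$-sum $u$ of the variables. So $D\phi^*$ and $(1\times\phi)^*D$ agree on $R$ and on the variables, and are equal.

For $f\in R_A$, consider $D^2f\in R[[t,s,u_1,\dots]]$. It is symmetric in $s$ and $t$. For $f\in R$ this is (D3), and for a variable $u$ we have
$$D^2u=u\,(u+_Ft)(u+_Fs)(u+_Fs+_Ft).$$
It is also invariant under $s\mapsto s+_Ft$, since by (1) it involves $s$ only through $h_t(s)$. These two substitutions generate $GL_2(\mathbb F_2)$.

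Take $f=D^ar$ and apply $D$ a further $k-a-2$ times. By naturality, $D^kr$ is invariant under $GL_2(\mathbb F_2)$ acting on any two adjacent coordinates. These subgroups generate $GL_k(\mathbb F_2)$. ∎

So any isomorphism $A\cong C^k$ transports $D^kr$ to the same element $D^Ar\in R_A$.

Now fix a space $X$ and let $R=D\langle N_*X\rangle$. A **labelled $A$-set** is a finite $A$-set $S$ with a closed singular manifold $f_s\colon M_s\to X$ for each $s\in S$, depending only on the orbit of $s$.

For an orbit $O$, let $x_O\in R$ be the class of its label. Let $A_O$ be the common stabilizer of its points and $q_O\colon A\to A/A_O$ the quotient map. Define the **monomial**
$$x^S=\prod_{O}q_O^*\big(D^{A/A_O}x_O\big)\in R_A .$$
Regard $C\times S$ as a labelled $(C\times A)$-set. Its orbits are the sets $C\times O$. Since $D$ is multiplicative and natural,
$$x^{S\sqcup S'}=x^Sx^{S'},\qquad x^{C\times S}=D(x^S).\tag{3}$$

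**Lemma 2.** *The coefficients of the monomials $x^S$, over all $k\geq 0$ and all labelled $C^k$-sets $S$, span $D\langle N_*X\rangle$.*

*Proof.* Let $J$ be their span. Sets with at most one element show that $J$ contains $1$ and the image of $N_*X$.

Given a labelled $A$-set $S$ and a labelled $A'$-set $S'$, let $A\times A'$ act on $S\sqcup S'$. The resulting monomial is the product of $x^S$ and $x^{S'}$ in disjoint sets of variables. So $J$ is closed under products.

Let $x^S=\sum r_\mu u^\mu$. We have $h_t(u_l)\equiv u_l^2\pmod t$. So by (1) and (3), the coefficient of $t^ju^{2\nu}$ in $x^{C\times S}$ is $d_j(r_\nu)$ plus a finite linear combination of elements $d_i(r_\mu)$ with $i<j$. By induction on $j$, every $d_j(r_\nu)$ lies in $J$.

By (2), $J$ is closed under all the $d_j$. It is a sub-$D$-ring containing the generators, so it is everything. ∎

## 4. Families of manifolds, and the proof of (a)

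An **$A$-family** in a space $Y$ is a closed smooth $A$-manifold $M$ with a map $EA\times_AM\to Y$. Since $N_*BA$ is the bordism module of closed free $A$-manifolds $E$, a family has a class
$$\langle M\rangle\in(N_*Y)_A,\qquad [E]\longmapsto[E\times_AM\to Y].$$

Suppose $Y$ is an $E_\infty$-space. Multiplication in $Y$ makes the product $M\times M'$ of two $A$-families an $A$-family. It also makes $M^2$ a $(C\times A)$-family, with $C$ exchanging the factors. For $A=1$, the definition of the operations reads $D_t[M]=\langle M^2\rangle$.

**Proposition 3.** *For an $E_\infty$-space $Y$, the map $D_t$ is well defined and makes $N_*Y$ a $D$-ring. For $A$-families in $Y$,*
$$\langle M\times M'\rangle=\langle M\rangle\langle M'\rangle,\qquad\langle M^2\rangle=D\langle M\rangle.\tag{4}$$

*Proof.* In this proof put $R=N_*Y$, and for a closed manifold $B$ put
$$R(B)=N_*(B\times Y)=N^*B\otimes R .$$
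Its elements are represented by smooth maps $Z\to B$ together with maps $Z\to Y$. The product is transverse fibre product over $B$, combined with multiplication in $Y$.

For $A=C^k$ and $B=(\mathbb{RP}^n)^k$, the ring $R(B)$ is the truncation $R_A/(u_1^{n+1},\dots,u_k^{n+1})$. The bundle $(\mathbb S^n)^k\times_AM\to B$ represents the truncation of $\langle M\rangle$, because its pull-back along a classifying map $E/A\to B$ is $E\times_AM$. Letting $n$ grow gives the first formula in (4).

Put $\Gamma Z=\mathbb S^n\times_CZ^2$. The functor $\Gamma$ preserves transverse fibre products, as one sees locally over $\mathbb{RP}^n$. A map $Z\to Y$ gives $\Gamma Z\to P_2Y\to Y$. Let $\delta\colon\mathbb{RP}^n\times B\to\Gamma B$ be the diagonal, and define
$$\Psi\colon R(B)\to R(\mathbb{RP}^n\times B),\qquad\Psi[Z]=\delta^*[\Gamma Z\to\Gamma B].$$

1. *$\Psi$ is well defined.* Double a bordism from $Z_0$ to $Z_1$. This gives a closed manifold $W\to B\times\mathbb S^1$, mapped to $Y$, with transverse fibres $Z_0,Z_1$ over two points of $\mathbb S^1$. Then $\Gamma Z_0$ and $\Gamma Z_1$ are transverse pull-backs of $\Gamma W$ along homotopic maps $\Gamma B\to\Gamma(B\times\mathbb S^1)$.

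2. *$\Psi$ is multiplicative.* For transverse $Z,Z'$ we have $\Gamma(Z\times_BZ')=\Gamma Z\times_{\Gamma B}\Gamma Z'$. The two maps to $Y$ are homotopic, since both are the product over the same four-fold covering. Also $\Psi(1)=1$.

3. *$\Psi$ is additive.* We have $\Gamma(Z\sqcup Z')=\Gamma Z\sqcup\Gamma Z'\sqcup(\mathbb S^n\times Z\times Z')$. The last term pulls back to $[\mathbb S^n\to\mathbb{RP}^n]\times[Z][Z']$, which is zero by (F2).

4. *$\Psi(e(L))=h_t(e(L))$ for a line bundle $L$.* If $Z$ is the transverse zero set of a section $\sigma$ of $L$, then $\Gamma Z$ is the transverse zero set of the section $\Gamma\sigma$ of $\Gamma L\to\Gamma B$. Moreover $\delta^*\Gamma L=L\oplus(L\otimes\gamma)$, where $\gamma$ is the tautological line bundle on $\mathbb{RP}^n$. Apply (F3).

5. *$\Psi$ takes the truncation of $\langle M\rangle$ to that of $\langle M^2\rangle$.* If $Z\to B$ is a bundle, transversality is automatic, and $\Psi[Z]=[\mathbb S^n\times_C(Z\times_BZ)]$.

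Taking $B$ to be a point shows that $D_t$ is a well-defined ring homomorphism.

Now take $B=(\mathbb{RP}^n)^k$. The ring homomorphism $\Psi$ agrees with the truncation of $D$ on $R$, by item 5 for trivial actions, and on the $u_l$, by item 4. So $\Psi$ is the truncation of $D$. As $n$ is arbitrary, item 5 gives the second formula in (4).

Item 4, applied to the tensor product of two tautological bundles, gives $D(u_1+_Fu_2)=h_t(u_1+_Fu_2)$. This is (D2). Axiom (D1) holds because $E_0=C$.

Finally, (4) gives $D_tD_s[M]=\langle M^{C\times C}\rangle$. Here $C\times C$ permutes the four factors by translation, and the map to $Y$ is their product. Exchanging the two copies of $C$ gives an isomorphic family, which proves (D3). ∎

The construction is natural for $E_\infty$-maps, so (a) is proved.

## 5. The inverse map, and the proof of (b)

### Two lemmas

**Lemma 4.** *Let $A'\subsetneq A$, and let $M$ be a closed $A$-manifold. Every $A$-family with underlying manifold $(A/A')\times M$ has class zero.*

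*Proof.* The value of the class on $[E]$ is $[E\times_{A'}M]$, which depends linearly on the class of $E$ in $N_*BA'$. The image of that class in $N_*BA$ is $[E/A'\to E/A\to BA]$. This is zero by (F2), since the index of $A'$ is even. But $A'$ is a retract of $A$, so $N_*BA'\to N_*BA$ is injective. ∎

For a space $U$ and $y,z\in N_*U$, the elements $yz$ and $d_jy$ of the $D$-ring $N_*PU$ lie in $N_*P_2U$.

**Lemma 5.** *These elements span $N_*P_2U$. For every $D$-ring $R$ and linear map $g\colon N_*U\to R$, there is a linear map $\theta\colon N_*P_2U\to R$ such that*
$$\theta(yz)=g(y)g(z),\qquad\theta(Dy)=D(gy)\tag{5}$$
*for all $A$ and all $y,z\in(N_*U)_A$.*

*Proof.* Choose homogeneous classes $y_a=[M_a\to U]$, indexed by an ordered set, that lift a basis $\bar y_a$ of $H_*U$. The Serre spectral sequence of $U^2\to P_2U\to BC$ has $E^2=H_*(C;H_*(U^2))$.

The $C$-module $H_*(U^2)$ has one free summand for each pair $a<b$ and one trivial summand for each $a$. So, writing $e_j$ for the generator of $H_jBC$, the term $E^2$ has the basis
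$$e_0\otimes(\bar y_a\times\bar y_b)\quad(a<b),\qquad e_j\otimes(\bar y_a\times\bar y_a)\quad(j\ge0).$$
These elements are represented by the fundamental classes of $M_a\times M_b$ and $E_j\times_CM_a^2$. So the spectral sequence collapses, and those fundamental classes form a basis of $H_*P_2U$. By (F1), the elements $y_ay_b$ $(a<b)$ and $d_jy_a$ form a basis of $N_*P_2U$.

Define $\theta(y_ay_b)=g(y_a)g(y_b)$ and $\theta(d_jy_a)=d_jg(y_a)$. By (D1) the first formula also holds for $a=b$. For $A=1$, (5) now follows from bilinearity and (2). For general $A$ it follows coefficientwise, using (1). ∎

### The splitting transfer

A **splitting** of a finite set is an unordered partition into two nonempty blocks. Fix $n\ge2$ and put
$$U=\coprod_{0<m<n}P_mX.$$

Represent a class in $N_*P_nX$ by a closed manifold $B$, an $n$-fold covering $T\to B$, and a map $T\to X$. Let $\tilde B\to B$ be the covering whose fibre over $b$ is the set of splittings of $T_b$.

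The blocks form a double covering of $\tilde B$. Each block is a nonempty set of fewer than $n$ points mapped to $X$, so the total space of this double covering maps to $U$. We obtain a map $\tilde B\to P_2U$. The construction also applies to bordisms, and defines a linear map
$$\tau\colon N_*P_nX\to N_*P_2U .$$

Let $\rho\colon PU\to PX$ be the $E_\infty$-map extending the inclusion of $U$. On $P_2U$ it takes the union of the two blocks, so $\rho_*\tau[B]=[\tilde B\to B\to P_nX]$. The degree $2^{n-1}-1$ of $\tilde B\to B$ is odd, so (F2) gives
$$\rho_*\tau=\mathrm{id}.\tag{6}$$

Let $R=D\langle N_*X\rangle$. Define a linear map $g\colon N_*PX\to R$ by recursion on $n$. On $N_*P_0X=N_*$ and $N_*P_1X=N_*X$, it is the canonical map. For $n\ge2$, it is already defined on $N_*U$. Take the corresponding $\theta$ from Lemma 5 and set
$$g=\theta\tau\quad\text{on }N_*P_nX .$$

### Step 1: $\Phi g=\mathrm{id}$

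This is clear for $n\le1$. Suppose it holds on $N_*U$. Both $\Phi$ and $\rho_*$ are morphisms of $D$-rings, so (5) shows that $\Phi\theta$ and $\rho_*$ agree on the spanning elements $yz$ and $d_jy$. By (6), on $N_*P_nX$ we have
$$\Phi g=\Phi\theta\tau=\rho_*\tau=\mathrm{id}.$$

### Step 2: $g$ is onto

Let $S$ be a labelled $A$-set with $n$ elements. The group $A$ acts on $M^S=\prod_{s\in S}M_s$ by permuting the factors. The covering
$$EA\times_A(S\times M^S)\to EA\times_AM^S,$$
with the map $(s,m)\mapsto f_s(m_s)$ to $X$, makes $M^S$ an $A$-family in $P_nX$. By Lemma 2 it suffices to prove
$$g\langle M^S\rangle=x^S.\tag{7}$$

We use induction on $n$, for all $A$ at once. For $n=0$ both sides are $1$. For $n=1$ both are the class of the single label.

Let $n\ge2$, and let $\Pi$ be the $A$-set of splittings of $S$. By construction, $\tau\langle M^S\rangle$ is the class of the family $\Pi\times M^S$ in $P_2U$. Decompose $\Pi$ into orbits. By Lemma 4 only the fixed points contribute, so
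$$g\langle M^S\rangle=\sum_{\pi\in\Pi^A}\theta\big\langle\{\pi\}\times M^S\big\rangle .$$
We claim that each term equals $x^S$. Let $\pi=\{S',S''\}$ be a fixed splitting.

*Case 1: $A$ preserves both blocks.* Then $\{\pi\}\times M^S$ is the product, in $PU$, of the $A$-families $M^{S'}$ and $M^{S''}$ in $U$. By (4), (5), induction and (3), the term is
$$\theta\big(\langle M^{S'}\rangle\langle M^{S''}\rangle\big)=g\langle M^{S'}\rangle\cdot g\langle M^{S''}\rangle=x^{S'}x^{S''}=x^S .$$

*Case 2: some $a\in A$ exchanges the blocks.* Let $A'$ be the stabilizer of $S'$, and identify $C$ with $\{1,a\}$. Then $A=C\times A'$, and $(c,s)\mapsto cs$ is an isomorphism $C\times S'\cong S$ of labelled $A$-sets. So $\{\pi\}\times M^S$ is the square, in $PU$, of the $A'$-family $M^{S'}$ in $U$. By (4), (5), induction and (3), the term is
$$\theta\big(D\langle M^{S'}\rangle\big)=D\big(g\langle M^{S'}\rangle\big)=D(x^{S'})=x^S .$$

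Since $A$ is a 2-group, $|\Pi^A|\equiv|\Pi|=2^{n-1}-1\pmod 2$. So the sum has an odd number of terms, all equal to $x^S$. As $2=0$ in $R$, this proves (7).

By Steps 1 and 2, $g$ is bijective with inverse $\Phi$. This proves (b). ∎

## 6. The comultiplication, and two consequences

**Proof of (c).** By (F1), the diagonal makes the bordism of any space a coalgebra. For $R=D\langle N_*X\rangle$, the algebra $R\otimes R$ is a $D$-ring with $D_t(a\otimes b)=D_t(a)\otimes D_t(b)$, which is well defined by (2). The comultiplication $\Delta\colon R\to R\otimes R$ is by definition the $D$-ring morphism extending the comultiplication of $N_*X$.

The Künneth isomorphism $N_*PX\otimes N_*PX\to N_*(PX\times PX)$ sends $a\otimes b$ to $i_{1*}(a)\,i_{2*}(b)$, where $i_1,i_2$ are the inclusions of the factors. These are $E_\infty$-maps, so it is an isomorphism of $D$-rings. The diagonal of $PX$ is also an $E_\infty$-map.

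Hence $\Delta\Phi$ and $(\Phi\otimes\Phi)\Delta$ are $D$-ring morphisms. They agree on $N_*X$, so they are equal. The same argument with $PX\to\mathrm{pt}$ shows that $\Phi$ preserves the counit. ∎

**Substitution.** Let $X$ be a point, and let $x$ be the one-fold covering of a point. For a covering $q$, the substitution $p\mapsto p\circ q$ of [BJ1] is linear and multiplicative. It commutes with each $d_j=\beta_j\circ(-)$, because composition is associative. So it is the unique $D$-ring endomorphism sending $x$ to $q$. Thus $\Phi$ identifies substitution in $D\langle x\rangle$ with composition of coverings.

**The homology theorem.** A $Q$-ring is a $D$-ring whose formal group law is additive. Equivalently, the ideal $I=N_{>0}$ acts as zero.

We have $d_j(I)\subset I$ for degree reasons. So by (2), $R/IR$ is a $D$-ring for every $D$-ring $R$, and it is the universal $Q$-ring quotient of $R$. Also $N_*Y/I\,N_*Y=H_*Y$ by (F1). Reducing (b) modulo $I$ therefore shows that $H_*PX$ is the free $Q$-ring on $H_*X$. This is May's theorem in the form stated in [BJ1, Theorem 1].
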